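\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Spec}{\operatorname{Spec}_{\mathrm R}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MF}{MF}

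\title{The Reidemeister spectrum of 2-step nilpotent groups is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a finite graph for which the Reidemeister spectrum of the associated 2-step nilpotent group is not a recursive set. We also show that every recursively enumerable set of positive integers containing the non-squarefree integers is, up to a constant factor, exactly the set of finite Reidemeister numbers of a finitely generated torsion-free 2-step nilpotent group. Here squares can be replaced by $k$-th powers for any $k\geq 2$. It follows that no algorithm computes the least Reidemeister number of such a group or decides whether two such groups have the same spectrum. We apply these results to fixed points of homeomorphisms of nilmanifolds.
\end{abstract}

\section{Introduction}

This paper asks which sets of integers occur as Reidemeister spectra of nilpotent groups, and whether these sets can be determined. The \textit{Reidemeister number} $R(\varphi)$ of an automorphism $\varphi$ of a group $G$ is the number of orbits of the twisted conjugation action $g\cdot h=gh\varphi(g)^{-1}$. The \textit{Reidemeister spectrum} of $G$ is
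\[\Spec(G):=\{R(\varphi)\mid\varphi\in\Aut(G)\}\subseteq\N_0\cup\{\infty\},\]
where $\N_0$ denotes the set of positive integers.

The interest in this set comes from topology. For a self-map $f$ of a closed manifold $X$, let $\MF(f)$ be the least number of fixed points of a map homotopic to $f$. If $\dim X\geq3$, then $\MF(f)$ is the Nielsen number of $f$ \cite{We}. If moreover $X$ is a nilmanifold and $f_\ast$ is the induced morphism on its fundamental group, then (see \cite{HK} or \cite[Section 2]{DTV})
\begin{equation}\label{eq:MF}
\MF(f)=\begin{cases}R(f_\ast)&\text{if }R(f_\ast)<\infty,\\0&\text{if }R(f_\ast)=\infty.\end{cases}
\end{equation}
For arbitrary self-maps, all non-negative integers occur \cite[Theorem 6.1]{DTV}. Finding the values that occur for homeomorphisms is the same as finding the Reidemeister spectrum of the finitely generated torsion-free nilpotent group $\pi_1(X)$.

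This has been done for a number of families. Roman'kov \cite{Ro} treated the free abelian groups and some small free nilpotent groups, and Dekimpe, Tertooy and Vargas \cite{DTV} treated all free 2-step nilpotent groups. See \cite{Se} for the problem in higher class. Dekimpe and Lathouwers \cite{DL} took up the problem for the 2-step nilpotent group $G_\Gamma$ associated to a graph $\Gamma$. They gave three reduction methods and found the spectrum for all graphs with at most four vertices. Further work concerns groups of small Hirsch length \cite{DL2} and the question of when the spectrum is $\{\infty\}$ \cite{LW,Wi}. For crystallographic groups whose holonomy group has a finite normaliser, the spectrum can be found by an algorithm \cite{DKT}. One might hope for an algorithm for nilpotent groups as well: each Reidemeister number is just a determinant, and even the isomorphism problem is solvable for these groups \cite{GS}.

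We prove that there is no such algorithm, not even for one fixed graph (Theorem \ref{thm:graph}).
\begin{quote}
\textit{There is a finite graph $\Gamma$ such that no algorithm decides, given $n\in\N_0$, whether $n\in\Spec(G_\Gamma)$.}
\end{quote}
We then turn to the shape of the spectrum. It is always recursively enumerable. Up to a constant factor and a set of arbitrarily small density, this turns out to be the only restriction (Theorem \ref{thm:exact}).
\begin{quote}
\textit{Let $k\geq2$ and let $S\subseteq\N_0$ be a recursively enumerable set containing every positive integer that is divisible by the $k$-th power of a prime. Then there are a finitely generated torsion-free 2-step nilpotent group $G$ and a constant $C\in\N_0$ with $\Spec(G)=C\cdot S\cup\{\infty\}$.}
\end{quote}
The integers on which $S$ can be prescribed have density $1/\zeta(k)$, which tends to $1$ as $k$ grows.

Both results rest on the negative solution of Hilbert's tenth problem \cite{Ma}, which has long been used to study equations in nilpotent groups \cite{Ro77}. The difficulty here is that $R(\varphi)$ only depends on the eigenvalues of $\varphi$, so that we cannot impose equations on matrix entries. All we can hope to prescribe are the absolute values of certain resultants of characteristic polynomials. The main work is to show that such conditions can express every Diophantine equation.

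The next section contains the preliminaries. In the two sections after it we show that resultants detect pencils of polynomials, and use this to define addition and multiplication. In the following two sections we convert systems of resultant equations into groups and prove the two theorems. We end with examples and applications.

\section{Preliminaries on twisted conjugacy, graphs and resultants}

\subsection{Twisted conjugacy}
Put $|a|_\infty:=|a|$ for $a\neq0$ and $|0|_\infty:=\infty$. Let $\varphi$ be an automorphism of a finitely generated nilpotent group preserving a central series with torsion-free factors, and let $\varphi_i$ be the maps induced on these factors. Then (see \cite{Ro} or \cite[Theorem 2.6]{DL})
\begin{equation}\label{eq:product}
R(\varphi)=\prod_i|\det(1-\varphi_i)|_\infty.
\end{equation}
Since automorphisms can be enumerated, the spectrum of a finitely generated torsion-free nilpotent group is recursively enumerable. We use the following theorem of Davis, Putnam, Robinson and Matiyasevich.

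\begin{theorem}[\cite{Ma}]\label{thm:DPRM}
From a machine enumerating a set $S\subseteq\Z$ one can compute a polynomial $P$ over $\Z$ such that $n\in S$ if and only if $P(n,y_1,\dots,y_r)=0$ for some $y_1,\dots,y_r\in\Z$.
\end{theorem}

\subsection{Groups associated to graphs}
For a finite simple graph $\Gamma$, the group $G_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute and that commutators are central. We write $V:=G_\Gamma/\gamma_2(G_\Gamma)$ and $U:=\gamma_2(G_\Gamma)$ additively. The vertices form a basis of $V$, and the commutators of the pairs of non-adjacent vertices form a basis of $U$. An automorphism $\varphi$ induces maps $\varphi_1$ on $V$ and $\varphi_2$ on $U$. An element $g\in\GL(V)$ is of the form $\varphi_1$ if and only if $\Lambda^2g$ preserves the kernel of the commutator map $\Lambda^2V\to U$ (use \cite[Lemma 2.4]{DL}).

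Our graphs arise as follows. Let $\Delta$ be a finite simple graph, whose vertices $\lambda$ we call \textit{nodes}, with weights $d_\lambda\in\N_0$. The graph $\Gamma(\Delta)$ has a \textit{block} of $d_\lambda$ vertices for each node $\lambda$, and two distinct vertices are adjacent \textit{unless} their nodes are adjacent in $\Delta$. For $\Gamma=\Gamma(\Delta)$ we thus have
\[V=\bigoplus_\lambda V_\lambda\quad\text{with }V_\lambda\cong\Z^{d_\lambda},\qquad U=\bigoplus_{\lambda\lambda'\text{ edge of }\Delta}V_\lambda\otimes V_{\lambda'}.\]
A node $\lambda$ is \textit{dominated} by $\lambda'\neq\lambda$ if each neighbour of $\lambda$ is equal or adjacent to $\lambda'$. The next lemma is a special case of a description going back to Dani and Mainkar \cite{DM} (see \cite[Section 3]{Wi}). We include a short proof in the spirit of \cite[Section 4]{DL}.

\begin{lemma}\label{lem:blocks}
Suppose that no node of $\Delta$ is dominated. Then $g\in\GL(V)$ is induced by an automorphism of $G_{\Gamma(\Delta)}$ if and only if there is an automorphism $\sigma$ of $\Delta$ with $g(V_\lambda)=V_{\sigma(\lambda)}$ for all $\lambda$.
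\end{lemma}
\begin{proof}
The condition is clearly sufficient. For $v\in V$ let $r(v)$ be the rank of $[v,\cdot\,]:V\to U$. Suppose that the vertex $y$ occurs in $v$, and let $z$ run over the vertices not commuting with $y$. The coefficients of the basis elements $[y,z]$ show that the elements $[v,z]$ are independent, so $r(v)\geq r(y)$. Suppose that a vertex $y'$ of another block also occurs in $v$. By assumption some vertex $z'\neq y$ commutes with $y$ but not with $y'$. Then $[v,z']$ is non-zero and involves none of the $[y,z]$, so $r(v)>r(y)$.

Let $g=\varphi_1$. As $\det g\neq0$, there is a permutation $\pi$ of the vertices such that $\pi(y)$ occurs in $gy$ for all $y$. So $r(y)=r(gy)\geq r(\pi(y))$, and summing over $y$ shows that equality holds. Hence each $gy$ lies in a single $V_\lambda$. Composing $g$ with a transvection inside a block, we see that the same holds for $gy+gy'$ when $y,y'$ lie in one block. So $g$, and likewise $g^{-1}$, maps each summand into a summand. The resulting permutation of the nodes preserves adjacency since $\varphi$ preserves commutation.
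\end{proof}

\subsection{Resultant systems}
Let $\PP_d$ be the set of monic $f\in\Z[x]$ of degree $d$ with $f(0)=\pm1$, and let $\PP_d(b)$ consist of those with $|f(1)|=b$. Note that $\PP_1(2)=\{x+1\}$. If $b$ is odd, then the elements of $\PP_2(b)$ and $\PP_3(b)$ are irreducible modulo $2$.

For monic $f$ we put $\Res(f,g):=\prod_{f(\alpha)=0}g(\alpha)$, counting roots with multiplicity. For $f\in\PP_d$ let $f^\ast\in\PP_d$ have the inverse roots. Then $|f^\ast(\pm1)|=|f(\pm1)|$ and $|\Res(f^\ast,g^\ast)|=|\Res(f,g)|$. If the matrices $A$ and $B$ have characteristic polynomials $f$ and $g^\ast$, then
\begin{equation}\label{eq:tensor}
|\det(1-A\otimes B)|=|\Res(f,g)|.
\end{equation}

\begin{definition}
A \textit{resultant system} consists of a finite bipartite graph, whose two classes of vertices are called left and right, an unknown $f_i\in\PP_{d_i}$ for each vertex $i$, and the equations
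\[|f_i(1)|=b_i\quad\text{for each vertex }i,\qquad|\Res(f_i,f_j)|=b_{ij}\quad\text{for each edge }ij.\]
Here $d_i,b_i,b_{ij}\in\N_0$ are given. We use the index $e$ for both vertices and edges, and write $v_e$ for the left-hand side of equation $e$ at an arbitrary family $(f_i)$.

A system \textit{with constants} may also prescribe positive values for some of the numbers $|\Res(f_i,K_r)|$, where $K_r:=x^2-rx-1$ and $r\geq4$.
\end{definition}

The polynomials $K_r$ are irreducible and $|K_r(1)|=r$. The constants will be eliminated in Theorem \ref{thm:system}.

\section{The first step: pencils of polynomials}

A \textit{pencil} of degree $d$ is a pair $(F,H)$ of coprime complex polynomials with $F$ monic of degree $d$ and $\deg H<d$. Its members satisfy
\begin{equation}\label{eq:pencil}
\Res(F+aH,F+bH)=(b-a)^d\Res(F,H).
\end{equation}
We need a converse. It is related to the principle that large families of disjoint divisors are fibres of one map (see \cite{BPS}), but we have to control multiplicities and we can only compare left unknowns with right unknowns.

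\begin{lemma}\label{lem:unique}
Let $(F,H)$ and $(F',H')$ be pencils of degree $d$. If $F+aH$ and $F'+aH'$ have a common root for $2d$ values of $a$, then the pencils are equal.
\end{lemma}
\begin{proof}
These roots are $2d$ distinct zeros of $FH'-F'H$, which has degree less than $2d$. So $FH'=F'H$, and coprimality gives $F=F'$ and $H=H'$.
\end{proof}

Let $d$ be an odd prime and $A,B\subseteq\CC$. We call two families $(f_a)_{a\in A}$ and $(g_b)_{b\in B}$ of monic complex polynomials of degree $d$ \textit{linked} if there are $\kappa,\gamma\neq0$ such that:
\begin{enumerate}
\item[(L1)] $f_a(0)^2=g_b(0)^2=1$ and $f_a(1)^2=g_b(1)^2=\kappa^2$.
\item[(L2)] $\Res(f_a,g_b)^2=\gamma(a-b)^{2d}$ whenever $a\neq b$.
\item[(L3)] If $d>3$, there are polynomials $K,\rho$ of degree $2$ with $\Res(f_a,K)^2=\rho(a)^2$ whenever $\rho(a)\neq0$, and $\Res(g_b,K)^2=\rho(b)^2$ whenever $\rho(b)\neq0$.
\end{enumerate}

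\begin{lemma}\label{lem:infinite}
If two infinite families are linked, then there is a pencil $(F,H)$ with $f_a=F+aH$ for infinitely many $a\in A$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be irreducible components of positive dimension of the Zariski closures of $\{(a,f_a)\}$ and $\{(b,g_b)\}$. The given points are dense in them. So the first coordinate takes all but finitely many values on $X$ and on $Y$, and the identities in (L1)--(L3) hold on all of $X\times Y$. We show that $X$ is the set of members of a pencil.

Let $Z\subseteq\CC^2$ be the constructible set of pairs $(\xi,a)$ such that $f(\xi)=0$ for some $(a,f)\in X$, and define $Z'$ in the same way from $Y$. By (L2), if $(\xi,a)\in Z$ and $(\xi,b)\in Z'$, then $a=b$. Also by (L2), almost every $a$ occurs in a point of $Z\cap Z'$. Hence the projection of $Z\cap Z'$ to the $\xi$-line is infinite, and thus cofinite. Over this projection, $Z$ and $Z'$ are the graph of one and the same function. Being constructible, this function is given outside a finite set $\Sigma$ by a reduced fraction $P/Q$. Its degree $\delta$ is positive since it takes infinitely many values.

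So for $(a,f)\in X$, each root of $f$ lies in $\Sigma$ or is a root of $P-aQ$. In particular $X$ is a curve, say with $n$ points over a generic $a$. Since $P-aQ$ is irreducible over $\CC(a)$, the product of these $n$ polynomials is $u\Pi_a^s$, where $u\in\CC[x]$ is monic and $\Pi_a$ is the monic multiple of $P-aQ$. In the same way $Y$ gives $n'$ and $u'\Pi_b^{s'}$. Then
\begin{equation}\label{eq:norms}
\Res(u\Pi_a^s,u'\Pi_b^{s'})^2=\gamma^{nn'}(a-b)^{2dnn'}.
\end{equation}
This shows that $s,s'\geq1$ and that the coefficients of $\Pi_a$ are unbounded as $a\to\infty$. Hence $\deg Q<\delta$, and $\Pi_a=F+aH$ for a pencil of degree $\delta$. Comparing orders of vanishing along $a=b$ in \eqref{eq:pencil} and \eqref{eq:norms}, and comparing degrees in $x$, we find
\[ss'\delta=nn'd,\qquad s\delta\leq nd,\qquad s'\delta\leq n'd.\]
In particular $\delta\leq d$.

We claim that $\delta=d$. By (L1) we have $H(0)=H(1)=0$, so $\delta\geq3$, which settles the case $d=3$. If $d>3$, note that $\Res(\Pi_a,K)$ has degree at most $2$ in $a$. So (L3) gives $s/n\in\{1,2\}$, and likewise $s'/n'\in\{1,2\}$. Since $d=(s/n)(s'/n')\delta$ is odd, the claim follows. As a consequence $s=n$ and $u=1$.

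A generic point of $X$ is therefore given by $\prod_{i\in\Z/d}(x-\alpha_i)^{k_i}$, where the $\alpha_i$ are the roots of $F+aH$ over $\CC(a)$ and $\sum k_i=d$. The Galois group of $F+aH$ is transitive of prime degree, so we may assume that it contains $\alpha_i\mapsto\alpha_{i+1}$. By (L1) we get $\prod_i\alpha_{i+j}^{k_i}=\pm1$ for all $j$. Suppose that the $k_i$ are not all equal. Since $d$ is prime, $\sum k_i\zeta^i\neq0$ for every $d$-th root of unity $\zeta$, so the circulant matrix $(k_{i-j})$ is invertible over $\Q$. Then the $\alpha_i$ are roots of unity, contradicting the irreducibility of $F+aH$. Hence all $k_i=1$, as required.
\end{proof}

\begin{lemma}\label{lem:pencil}
For each odd prime $d$ there is a number $E$ with the following property. If two linked families of degree $d$ are indexed by the same set $A$ with $|A|\geq E$, then there is a pencil $(F,H)$ such that:
\begin{enumerate}
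\item[(i)] For every $a\in A$, all roots of $f_a$ and of $g_a$ are roots of $F+aH$.
\item[(ii)] For all but at most $E$ elements $a\in A$ we have $f_a=g_a=F+aH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a pencil \textit{fits} $(f_a)$ if $f_a=F+aH$ for at least $2d+2$ values of $a$. There is a number $E_0$ such that some pencil fits $(f_a)$ whenever $(f_a)_{a\in A}$ and $(g_b)_{b\in B}$ are linked and $|A|,|B|\geq E_0$. Indeed, otherwise the compactness theorem of first-order logic would give infinite linked families without a fitting pencil, over a countable algebraically closed field of characteristic $0$. Such a field embeds elementarily in $\CC$, which contradicts Lemma \ref{lem:infinite}. We take $E:=2E_0$.

Suppose that $(F,H)$ fits $(f_a)$ and fix $b\in A$. The identity
\[\prod_{g_b(\beta)=0}\big(F(\beta)+aH(\beta)\big)^2=\gamma(a-b)^{2d}\]
holds for $2d+1$ values of $a$, and hence for all. So every root of $g_b$ is a root of $F+bH$. The same holds with the two families interchanged. By Lemma \ref{lem:unique}, every pencil fitting $(f_a)$ equals every pencil fitting $(g_a)$. Thus there is exactly one fitting pencil, it fits both families, and (i) holds. If $E_0$ of the $f_a$, or $E_0$ of the $g_a$, differed from $F+aH$, they would produce a second fitting pencil. This proves (ii).
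\end{proof}

Lemma \ref{lem:pencil} does not tell us what $H$ is. To determine it, we use many pencils at once. Put $\omega:=x(x-1)$ and $\omega_i:=x^i(x-1)$. Let $W_d$ be the group of integer polynomials of degree less than $d$ that are divisible by $\omega$. It has basis $\omega_1,\dots,\omega_{d-2}$.

\begin{proposition}\label{prop:translate}
Let $K=K_4K_5\cdots K_{r_0}$ have degree $N$, let $d$ be a prime with $2d/3<N\leq d-2$, and let $\kappa\in\N_0$. Let $u_\nu\in\PP_{d_\nu}(b_\nu)$ be finitely many right unknowns, and let $w_\nu\in W_d$. There is a resultant system with constants, containing the $u_\nu$, such that:
\begin{enumerate}
\item[(i)] If $F\in\PP_d(\kappa)$ is divisible by $K$ and $u_\nu\mid F+w_\nu$ for all $\nu$, then the $u_\nu$ extend to a solution, in which each other unknown is $F$ plus a fixed element of $W_d$.
\item[(ii)] For every solution there are $F\in\PP_d(\kappa)$ divisible by $K$ and $\varepsilon=\pm1$ such that, for all $\nu$, every root of $u_\nu$ is a root of $F+\varepsilon w_\nu$.
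\end{enumerate}
\end{proposition}
\begin{proof}
Put $W:=W_d$ and $\MM:=\{x^i(x-1)^j\mid i,j\geq1,\ i+j<d\}\subseteq W$. For a large $T$ let $\Omega$ be the set of all $\sum a_i\omega_i\in W$ with $|a_i|\leq T$. For each $w\in\Omega$ take a left unknown $f_w$ and a right unknown $g_w$ in $\PP_d(\kappa)$. We impose the following equations, for all non-zero $a\in\Z$ for which the indices lie in $\Omega$:
\begin{align}
|\Res(f_w,g_{w+am})|&=|a|^d\kappa^j&&\text{for }m=x^i(x-1)^j\in\MM,\label{eq:B1}\\
|\Res(f_w,K_r)|=|\Res(g_w,K_r)|&=|\Res(K_r,w)|&&\text{if }4\leq r\leq r_0\text{ and }\Res(K_r,w)\neq0,\label{eq:B2}\\
|\Res(f_{w_\nu+a\omega},u_\nu)|&=|a|^{d_\nu}b_\nu.\label{eq:B3}
\end{align}
In the situation of (i), these are solved by $f_w=g_w=F+w$. To prove (ii), fix a solution.

\smallskip\noindent\textit{The solution is affine on a cube.}
A \textit{line} is a non-empty set $\Omega\cap(w+\Z m)$ with $m\in\MM$. By \eqref{eq:B1} and \eqref{eq:B2}, the families $(f_{w+am})$ and $(g_{w+am})$ on a line are linked. Remove from $\Omega$ all lines with fewer than $E$ points, and from each other line the exceptional points of Lemma \ref{lem:pencil}(ii). There are $O(T^{d-3})$ lines, so we remove $O(T^{d-3})$ points. Hence, if $T$ is large in terms of $d$, a cube $\Omega'$ with $2^{d+2}$ points on each side remains. The coordinates of $m\in\MM$ are smaller than $2^d$ in absolute value. So the points $w$ with $w,w+m,w+2m\in\Omega'$ fill a box with more than $2d$ points on each side.

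On $\Omega'$ the map $w\mapsto f_w=g_w$ is affine along each line. It therefore agrees with a polynomial map $\Phi$ on $W\otimes\Q$ of degree at most one in each coordinate. For $m\in\MM$ the expression $\Phi(w+2m)-2\Phi(w+m)+\Phi(w)$ vanishes on a box as above, and thus everywhere. So the Hessian of each coefficient of $\Phi$, at each point, is a quadratic form vanishing on $\MM$.

Such a form is zero. After dividing by $\omega$, this says that a quadratic form on $\Q[x]_{\leq n}$ is zero if it vanishes on all $x^i(x-1)^j$ with $i,j\geq0$ and $i+j\leq n$. This is clear for $n=0$. For $n>0$, the form vanishes by induction on the three distinct hyperplanes $\Q[x]_{\leq n-1}$, $x\Q[x]_{\leq n-1}$ and $(x-1)\Q[x]_{\leq n-1}$, and so it is zero.

Thus $\Phi(w)=F+L(w)$ with $L$ linear. On $\Omega'$, the polynomial $\Phi(w)$ is monic of degree $d$ and has values $\pm1$ and $\pm\kappa$ at $0$ and $1$. Hence the same holds for $F$, and $L$ maps $W\otimes\Q$ to itself.

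\smallskip\noindent\textit{The map $L$ is $\pm1$.}
Let $Z\supseteq\{0,1\}$ be the set of common roots of all $L(w)$. By \eqref{eq:B1}, the identity $\Res(\Phi(w),L(m))^2=\kappa^{2j}$ holds on a box as above, and thus for all $w\in W\otimes\CC$. So $L(m)\neq0$. Moreover, if $\xi$ is a root of $L(m)$, then the affine function $w\mapsto\Phi(w)(\xi)$ has no complex zero and must be constant. Hence
\begin{equation}\label{eq:base}
\text{for }m\in\MM\text{, all roots of }L(m)\text{ lie in }Z.
\end{equation}
Let $\beta$ and $\beta'=-1/\beta$ be the roots of $K_r$. We have $\big(\Phi(w)(\beta)\Phi(w)(\beta')\big)^2=\big(w(\beta)w(\beta')\big)^2$ identically, since by \eqref{eq:B2} this holds on all of $\Omega'$ after multiplication by $w(\beta)w(\beta')$. By unique factorisation, $\Phi(w)(\beta)$ and $\Phi(w)(\beta')$ are non-zero multiples of the linear forms $w(\beta)$ and $w(\beta')$, in some order. In particular $K\mid F$.

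The evaluations at the roots of $K$ are independent on $W\otimes\CC$ because $N\leq d-2$. So $L$ has rank at least $N$, and therefore
\[|Z|\leq d-N<N/2.\]
Furthermore, for one of the functions $\theta(x)=x$ and $\theta(x)=-1/x$ there are at least $N/2$ roots $\beta$ of $K$ for which the form $L(w)(\beta)$ is a non-zero multiple of $w(\theta(\beta))$.

For $1\leq i\leq d-3$ put $\theta_i:=L(\omega_{i+1})/L(\omega_i)$. Since $\omega_{i+1}-\omega_i\in\MM$, all finite zeros and poles of $\theta_i$ and $\theta_i-1$ lie in $Z$ by \eqref{eq:base}. The Mason--Stothers theorem \cite[Theorem IV.7.1]{La} says that coprime polynomials $A,B$, not both constant, have degree less than the number of distinct roots of $AB(A-B)$. So $\deg\theta_i<|Z|$. Now $\theta_i-\theta$ has degree at most $|Z|$ and at least $N/2$ zeros, whence $\theta_i=\theta$ for all $i$.

If $\theta=-1/x$, then $L(\omega_1)=\pm x^{d-3}L(\omega_{d-2})$. By degrees, $L(\omega_{d-2})$ is a scalar multiple of $\omega$, so $Z=\{0,1\}$. But $\theta-1$ vanishes at $-1$, a contradiction. Thus $\theta=x$ and $L(\omega_i)=x^{i-1}L(\omega)$. By degrees again, $L$ is multiplication by some $\varepsilon\in\Q$. From $\Res(F,\varepsilon\omega)^2=\kappa^2$ we get $\varepsilon=\pm1$. It follows that $F\in\PP_d(\kappa)$.

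\smallskip\noindent\textit{From the cube to $\Omega$.}
Call $w\in\Omega$ \textit{correct} if all roots of $f_w$ are roots of $F+\varepsilon w$. Suppose that the line through $w$ in the direction $\omega_i$ contains $2d$ correct points. By Lemmas \ref{lem:unique} and \ref{lem:pencil}(i), its pencil is $(F+\varepsilon w,\varepsilon\omega_i)$ and all its points are correct. Starting from $\Omega'$ and taking $i=1,\dots,d-2$ in turn, we see that all points of $\Omega$ are correct.

In particular, the line through $w_\nu$ in the direction $\omega$ has the pencil $(F+\varepsilon w_\nu,\varepsilon\omega)$. By Lemma \ref{lem:pencil}(ii) and \eqref{eq:B3},
\[\prod_{u_\nu(\xi)=0}\big(F(\xi)+\varepsilon w_\nu(\xi)+\varepsilon a\,\omega(\xi)\big)^2=a^{2d_\nu}b_\nu^2\]
for at least $2T-E$ values of $a$. For large $T$ this is an identity in $a$, so each factor vanishes at $a=0$.
\end{proof}

\section{The second step: arithmetic with resultants}

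If $c\in\PP_3(1)$, then $\omega$ is invertible in $\Z[x]/(c)$. So elements of $\Z[x,\omega^{-1}]$ can be reduced modulo $c$.

\begin{proposition}\label{prop:congruence}
Let $d_0\in\{3,6\}$, $b\in\{2,3\}$ and $w\in\Z[x,\omega^{-1}]$. There is a resultant system with constants $\mathcal C_w(p,c)$, containing right unknowns $p\in\PP_{d_0}(b)$ and $c\in\PP_3(1)$, such that:
\begin{enumerate}
\item[(i)] If $p\equiv w\pmod c$, then $(p,c)$ extends to a solution. The coefficients of the other unknowns can be taken to be fixed integer polynomials in those of $p$ and $c$.
\item[(ii)] For every solution there is a $p'\in\PP_{d_0}(b)$, vanishing at all roots of $p$, with $p'\equiv\pm w\pmod c$. In particular, $p\equiv\pm w\pmod c$ if $p$ is squarefree.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w=\tilde w/\omega^k$ with $\tilde w\in\Z[x]$. Choose $n>\max(k,\deg\tilde w)$ with $d_0+3n$ odd, and a prime $d>3(d_0+3n)$. Then $N:=d-d_0-3n$ is even and $2d/3<N\leq d-2$. Let $K=K_4\cdots K_{r_0}$ have degree $N$ and put $\kappa:=b|K(1)|$.

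First take left unknowns $f_a$ and right unknowns $g_a$ in $\PP_3(1)$ for $0\leq a\leq T$, where $T\geq2n$ is large and $g_0=c$. Impose $|\Res(f_a,g_{a'})|=|a-a'|^3$ for $a\neq a'$. One solution is $f_a=g_a=c+a\omega$. For an arbitrary solution, Lemma \ref{lem:pencil} gives a pencil $(F,H)$ with $f_a=g_a=F+aH$ for at least three values of $a$. So $F$ and $H$ are rational and $H(0)=H(1)=0$, and the resultants show that $H=\eta\omega$ with $\eta=\pm1$. Each $g_a$ is irreducible, so Lemma \ref{lem:pencil}(i) yields
\begin{equation}\label{eq:cubic}
g_a=c+\eta a\omega\quad\text{for all }a.
\end{equation}

For each of the sets $J=\{1,\dots,n\}$ and $J=\{n+1,\dots,2n\}$ put
\[D_J:=\prod_{j\in J}g_j,\qquad\pi_J:=\prod_{j\in J}j,\qquad w_J:=-\pi_JK\omega^nw\in W_d.\]
For each $J$ we add a copy of the system of Proposition \ref{prop:translate}, where the pairs $(u_\nu,w_\nu)$ are $(p,0)$, $(c,w_J)$ and $(g_j,0)$ for $j\in J$. Taking $\eta=1$ and $F=KD_Jp$ proves (i), since then $F+w_J\equiv\pi_JK\omega^n(p-w)\pmod c$.

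Now consider any solution. Since $d_0\leq6$ and $b>1$, at most one of the distinct cubics $g_j$ divides $p$. So we can choose $J$ with $D_J$ coprime to $p$. Also $K$ is coprime to $p$, because $|K_r(1)|>b$. Let $F$ and $\varepsilon$ be given by Proposition \ref{prop:translate}(ii) for this $J$. As $KD_J$ is squarefree, we have $F=KD_Jp'$, where $p'\in\PP_{d_0}(b)$ vanishes at all roots of $p$. Finally $c$ divides $F+\varepsilon w_J$, which by \eqref{eq:cubic} is congruent to $\pi_JK\omega^n(\eta^np'-\varepsilon w)$. Since $\Z[x]/(c)$ is a domain in which $\pi_JK\omega^n\neq0$, this proves (ii).
\end{proof}

We represent the integer $t$ by the cubic
\[c_t:=(x-t)\omega+1=x^3-(t+1)x^2+tx+1.\]
These are precisely the monic integer cubics with value $1$ at $0$ and at $1$. With $\tau:=x+\omega^{-1}$ we have $c_t=\omega(\tau-t)$, so $\tau\equiv t\pmod{c_t}$.

We call $X\subseteq\Z^n$ \textit{definable} if there is a system with constants in which $n$ distinguished right unknowns take exactly the values $(c_{t_1},\dots,c_{t_n})$ with $(t_1,\dots,t_n)\in X$. We also require that each such tuple extends to a solution whose coefficients are fixed integer polynomials in $t_1,\dots,t_n$. We call this the \textit{standard} solution.

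\begin{lemma}\label{lem:unary}
The set $\Z$ is definable, and so is the relation $s=P(t)$ for every polynomial $P$ over $\Z$.
\end{lemma}
\begin{proof}
We use an unknown $p\in\PP_3(2)$. It is always squarefree, since a factor $(x\pm1)^2$ would make $p(1)$ divisible by $4$.

The system $\mathcal C_{x+2c_0}(p,c)$ is solved by $c=c_t$ and $p=c_{-t}+x$. Conversely, every solution satisfies $p=c\pm(x+2(c_0-c))$. If $c(0)=-1$, then $p(0)\in\{3,-5\}$, and if $c(1)=-1$, then $p(1)\in\{4,-6\}$. Both are impossible, so $c=c_t$ for some $t$. From now on we attach this system to every unknown that represents an integer.

Put $w:=x+\omega(\tau-P(\tau))$ and impose $\mathcal C_x(p,c_s)$ and $\mathcal C_w(p,c_t)$. If $s=P(t)$, then $p=c_s+x$ gives a solution. Conversely, every solution satisfies
\[p=c_s\pm x=c_t\pm\big(x+(t-P(t))\omega\big).\]
Both signs are positive since $p(1)\neq0$. Hence $c_s=c_{P(t)}$.
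\end{proof}

\begin{lemma}\label{lem:addition}
The relation $t_1+t_2=t_3$ is definable.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:unary} we can introduce $t:=9t_1$, $s:=9t_2+3$ and $u:=-9t_3-3$. These are distinct multiples of $3$, and we have to express that $t+s+u=0$. Put $w:=2x-\omega^2\tau^2(\tau-1)$. Take one unknown $p\in\PP_6(3)$ and impose $\mathcal C_w(p,c)$ for $c=c_t,c_s,c_u$. If $t+s+u=0$, a solution is given by
\[p=w+\omega^2(\tau-t)(\tau-s)(\tau-u)=2x+c_0^2+(ts+su+ut)\,\omega c_0-tsu\,\omega^2.\]

Conversely, fix a solution. Suppose that $p$ is not squarefree. Since $p$ has no linear factor and $|p(1)|=3$, we have $p=g^2g'$ with $g\in\PP_2(1)$ and $g'\in\PP_2(3)$. The polynomial $p'$ of Proposition \ref{prop:congruence}(ii) is then divisible by $gg'$. So it is a product of three quadratics with odd values at $0$ and $1$, and $p'\equiv(x^2+x+1)^3\pmod2$. Thus $p'$ is non-zero in the field $\Z[x]/(2,c_t)$. However, in this field $w=t^2(t-1)\omega^2=0$, a contradiction.

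So $p\equiv\pm w$ modulo each of $c_t,c_s,c_u$. The three signs have a common value $\varepsilon$, because these cubics are congruent to $c_0$ modulo $3$ and $w=2x\neq0$ in $\Z[x]/(3,c_0)$. The three cubics therefore divide $\omega(\varepsilon p-w)$, which is a monic polynomial of degree $9$. Hence
\[c_tc_sc_u=c_0^2c_1+\varepsilon\omega p-2x\omega.\]
The coefficient of $x^8$ gives $t+s+u=1-\varepsilon$. This is a multiple of $3$, so it is $0$.
\end{proof}

We can now express every Diophantine equation. The divisibility and congruence conditions in the next theorem are only needed in Section \ref{sec:center}.

\begin{theorem}\label{thm:system}
There is an even number $q\in\N_0$ with the following property. For every non-empty recursively enumerable set $S\subseteq\N_0$ one can construct a connected resultant system without constants, with a left unknown $f_{i_0}\in\PP_1(2)$ and a right unknown $p\in\PP_3(2)$ not adjacent to it, such that:
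\begin{enumerate}
\item[(i)] All prescribed values $b_e$ divide $q/2$.
\item[(ii)] Every solution satisfies $|p(-1)|\in q\cdot S$.
\item[(iii)] For each $n\in S$ there is a solution $\mathbf f^{(n)}$ with $|p(-1)|=qn$, and these solutions are all congruent modulo $q/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We only use copies of finitely many fixed systems: those defining $\Z$, addition and the relations $s=0$, $s=1$, $s=t$, $s=t^2$, and the system $\mathcal C_x(p,c)$. They involve constants $K_r$ with $4\leq r\leq r_0$, for some fixed $r_0\geq6$.

To eliminate the constants, we add on both sides an unknown in $\PP_1(2)$ and unknowns in $\PP_2(r)$ for $4\leq r\leq r_0$. Each of these quadratics must have absolute resultant $r$ with the opposite linear unknown $x+1$. This forces it to be $x^2\pm rx-1$. For $r\neq r'$ we prescribe the absolute resultant $(r-r')^2$ between the left quadratic for $r$ and the right quadratic for $r'$. This forces all signs to agree. So either all the quadratics are the $K_r$, or they are all the $K_r^\ast$. We use them in place of the constants. Every solution then comes from a solution of the system with constants, possibly after applying $f\mapsto f^\ast$ to all unknowns. This does not change $|p(-1)|$.

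Let $q_0$ be a common multiple of all values prescribed in these fixed systems, and put $q:=2q_0$. Let $a$ bound the exponents in the prime factorisation of $q_0$. Then $q_0^a\mid Y^{a+1}$ is equivalent to $q_0\mid Y$. With $P$ as in Theorem \ref{thm:DPRM}, consider the equations with integer coefficients
\begin{equation}\label{eq:dioph}
q_0^{\deg P}P(Y_0/q_0,\dots,Y_r/q_0)=0,\qquad q_0^aZ_i=Y_i^{a+1}\quad(0\leq i\leq r),\qquad t+1=Y_0.
\end{equation}
In every integer solution all $Y_i$ and $Z_i$ are multiples of $q_0$, and $Y_0$ takes exactly the values in $q_0\cdot S$.

Using $(y+z)^2=y^2+z^2+yz+yz$, we break \eqref{eq:dioph} up into the relations listed above. Each new variable is an integer polynomial in the $Y_i$ and $Z_i$, so its residue modulo $q_0$ is the same in all solutions. Glue the corresponding systems along their distinguished unknowns and add $\mathcal C_x(p,c_t)$. As before, this forces $p=c_t+x$, so $p(-1)=-2(t+1)=-2Y_0$. This proves (i) and (ii), and the standard solutions give (iii). Finally, each system $\mathcal C_w$ is connected and involves $K_4$, so the whole system is connected.
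\end{proof}

\section{The third step: from resultant systems to graphs}\label{sec:graphs}

A Reidemeister number only records a product of resultants. To recover the factors from the product, we let them appear with different exponents. For this we build a graph in which every automorphism with finite Reidemeister number has to permute the blocks in long cycles. The computation of Reidemeister numbers along such cycles follows \cite[Section 5]{DL} and \cite[Section 3]{Wi}.

Fix a connected bipartite graph with degrees $d_i$ as in a resultant system, and a left vertex $i_0$ with $d_{i_0}=1$. Fix exponents $\mu_e\in\N_0$ such that:
\begin{itemize}
\item The $\mu_i$ are pairwise distinct and at least $2$, and $\mu_{i_0}=2$.
\item The $\mu_{ij}$ are odd, and every vertex lies on an edge with $\mu_{ij}\geq3$.
\end{itemize}
Choose distinct primes $s_{ij}$, one for each edge, that are larger than all $\mu_e$. Choose $\ell=2^h>4\max s_{ij}^2$. The nodes of $\Delta$ are the elements of the disjoint sets
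\[Y_k:=\Z/2^k\quad(0\leq k<h),\text{ of weight }1,\qquad X_i:=\{i\}\times\Z/\ell,\text{ of weight }d_i.\]
There are three kinds of edges:
\begin{itemize}
\item A node of $Y_k$ with $k\geq1$ is joined to its residue in $Y_{k-1}$.
\item The node $(i,z)$ is joined to $z+a\in Y_{h-1}$ for $0\leq a\leq\mu_i-2$.
\item If $ij$ is an edge with $i$ left, then $(i,z)$ is joined to $(j,z+as_{ij})$ for $0\leq a<\mu_{ij}$.
\end{itemize}
We put $Y_h:=X_{i_0}$. The subgraph induced on $Y_0\cup\dots\cup Y_h$ is a binary tree. We will use twice that
\begin{equation}\label{eq:distinct}
\text{if $ij$ is an edge, distinct nodes of $X_i$ have distinct sets of neighbours in $X_j$.}
\end{equation}
This holds because a subset of $\Z/\ell$ of odd size is not invariant under a non-zero translation.

\begin{lemma}\label{lem:Delta}
No node of $\Delta$ is dominated, and every automorphism of $\Delta$ preserves each $Y_k$ and each $X_i$.
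\end{lemma}
\begin{proof}
Suppose that $\lambda'$ dominates $\lambda$. If $\lambda\in Y_k$ with $k<h$, then $\lambda$ has a neighbour in $Y_0\cup\dots\cup Y_{h-2}$, so $\lambda'$ belongs to the tree. But in a tree, a node with at least two neighbours is not dominated.

If $\lambda\in X_i$, choose $j$ with $\mu_{ij}\geq3$. There are no edges inside $X_j$, so $\lambda'\notin X_j$. Hence $\lambda'$ has two neighbours in $X_j$ that differ by $s_{ij}$. If $\lambda'\in Y_{h-1}$, this gives $s_{ij}\equiv a\pmod{\ell/2}$ with $|a|<\mu_j$. If $\lambda'\in X_{i'}$ with $i'\neq i$, it gives $s_{ij}\equiv as_{i'j}\pmod\ell$ with $|a|<\mu_{i'j}$. Both are impossible by our choices, and $\lambda'\in X_i$ contradicts \eqref{eq:distinct}.

The root is the only node of degree $2$. For $k<h$, the set $Y_k$ consists of the nodes at distance $k$ from it. Among the remaining nodes, $X_i$ consists of those with $\mu_i-1$ neighbours in $Y_{h-1}$.
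\end{proof}

Put $\Gamma:=\Gamma(\Delta)$. Every family $\mathbf f=(f_i)$ with $f_i\in\PP_{d_i}$ gives an automorphism $\varphi^{\mathbf f}$ of $G_\Gamma$ over the shift $z\mapsto z+1$ of $\Delta$, as follows. Identify each $V_{(i,z)}$ with the integer polynomials of degree less than $d_i$. Map $V_{(i,z)}$ to $V_{(i,z+1)}$ by the identity if $z\neq-1$. If $z=-1$, use multiplication modulo $f_i$ by $x$ for left $i$, and by $x^{-1}$ for right $i$. On $Y_k$ do the same with the polynomial $x+1$.

Let $U_i\subseteq U$ be the sum of the summands for the edges between $X_i$ and $Y_{h-1}$. Let $U_{ij}$ be the sum for the edges between $X_i$ and $X_j$. Put $n_i:=\mu_i-1$, $n_{ij}:=\mu_{ij}$ and $D:=\max d_i$.

\begin{proposition}\label{prop:formula}
Let $\varphi\in\Aut(G_\Gamma)$ with $R(\varphi)<\infty$. Then $\varphi$ permutes each $Y_k$ and each $X_i$ in a single cycle. Let $f_i$ be the characteristic polynomial on $V_{(i,0)}$ of $\varphi_1^\ell$ for left $i$, and of $\varphi_1^{-\ell}$ for right $i$. With $v_e$ evaluated at this family we have:
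\begin{enumerate}
\item[(i)] $U_e/(1-\varphi_2)U_e$ is a direct sum of $n_e$ groups of order $v_e$, each generated by $D^2$ elements.
\item[(ii)] $R(\varphi)=2^{2h-1}\prod_ev_e^{\mu_e}$.
\end{enumerate}
Conversely, every family $\mathbf f$ with all $v_e\neq0$ arises in this way from $\varphi^{\mathbf f}$.
\end{proposition}
\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:blocks}. If a map $g$ permutes $n$ summands cyclically and $g^n$ acts on one of them by the \textit{return map} $A$, then $1-g$ and $1-A$ have isomorphic cokernels. By \eqref{eq:product}, no return map on $V$ or $U$ has eigenvalue $1$. In particular, every cycle of nodes of weight $1$ has return map $-1$.

Suppose that $\sigma$ is transitive on $Y_k$, with $k<h$. Then $Y_{k+1}$ is either one orbit or two orbits of length $2^k$. In the second case, an orbit of edges between $Y_k$ and $Y_{k+1}$ has return map $(-1)\otimes(-1)=1$, which is excluded. By induction, $\sigma$ is transitive on every $Y_k$, including $Y_h=X_{i_0}$.

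Next suppose that $\sigma$ is transitive on $X_i$ and that $ij$ is an edge. By \eqref{eq:distinct}, $\sigma^\ell$ is the identity on $X_j$. If $\sigma$ were not transitive on $X_j$, then $\sigma^{\ell/2}$ would fix a node of $X_j$. It would act on the $\mu_{ij}$ neighbours of this node in $X_i$ as an involution without fixed points, although $\mu_{ij}$ is odd. By connectedness, $\sigma$ is transitive on every $X_i$.

The edges belonging to $U_e$ thus form $n_e$ orbits of length $\ell$. Let $A_i$ be the return map of $X_i$. These orbits have return maps conjugate to $A_i\otimes(-1)^2$ if $e=i$, and to $A_i\otimes A_j$ if $e=ij$. With \eqref{eq:tensor} this proves (i). In \eqref{eq:product}, each $X_i$ contributes one more factor $v_i$. The $h$ sets $Y_0,\dots,Y_{h-1}$ and the $h-1$ orbits of edges between them have return map $-1$, and each contributes a factor $2$. This proves (ii). The same computation applies to $\varphi^{\mathbf f}$.
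\end{proof}

We call an integer \textit{$k$-free} if it is not divisible by the $k$-th power of a prime.

\begin{theorem}\label{thm:graph}
Let $k\geq2$ and let $S\subseteq\N_0$ be a non-empty recursively enumerable set. There are a finite graph $\Gamma$ and $C,m\in\N_0$ such that for every $k$-free $n\in\N_0$
\[n\in S\quad\Longleftrightarrow\quad Cn^m\in\Spec(G_\Gamma).\]
In particular, there is a finite graph $\Gamma$ for which $\Spec(G_\Gamma)$ is not recursive.
\end{theorem}
\begin{proof}
Take the system of Theorem \ref{thm:system}. Number its equations $1,\dots,r$, leaving out $|f_{i_0}(1)|=2$. Add an edge, with number $0$, between $f_{i_0}$ and $p$. Choose an even $B>k+\log_2(qb_1\cdots b_r)$ and an odd $M>B^{r+2}$, and construct $\Gamma$ with $\mu_e:=M+B^{e+1}$ for $0\leq e\leq r$. By Proposition \ref{prop:formula}, the finite Reidemeister numbers of $G_\Gamma$ are the non-zero values of
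\[2^{2h+1}\prod_{e=0}^rv_e^{\mu_e},\qquad\text{where }f_{i_0}=x+1\text{ and }v_0=|p(-1)|.\]
Put $m:=\mu_0$ and $C:=2^{2h+1}q^m\prod_{e\geq1}b_e^{\mu_e}$. If $n\in S$, the solution $\mathbf f^{(n)}$ gives the Reidemeister number $Cn^m$.

Conversely, let $Cn^m\in\Spec(G_\Gamma)$ with $n$ $k$-free, and put $b_0:=qn$. Then $\prod v_e^{\mu_e}=\prod b_e^{\mu_e}$ for some family. Fix a prime, and let $\alpha_e$ and $\beta_e$ be its exponents in $v_e$ and $b_e$. Then $\sum\beta_e<B$ and
\[M\sum\alpha_e+\sum\alpha_eB^{e+1}=M\sum\beta_e+\sum\beta_eB^{e+1}.\]
The last sum is less than $M$, so $\sum\alpha_e\leq\sum\beta_e<B$. Hence also $\sum\alpha_eB^{e+1}<M$, and thus $\sum\alpha_eB^{e+1}=\sum\beta_eB^{e+1}$. Comparing digits in base $B$ gives $\alpha_e=\beta_e$. So $v_e=b_e$ for all $e$, and $n\in S$ by Theorem \ref{thm:system}(ii).

For the last statement, take for $S$ a recursively enumerable set of primes that is not recursive.
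\end{proof}

\section{The fourth step: enlarging the center}\label{sec:center}

The spectrum in Theorem \ref{thm:graph} also contains numbers over which we have no control. These come from families in which $v_e$ is not a multiple of $b_e$. We now remove such automorphisms by passing to a commensurable group. Commensurable groups with fewer automorphisms than $G_\Gamma$ were used before by Lathouwers and Witdouck \cite{LW}, to obtain the spectrum $\{\infty\}$.

\begin{theorem}\label{thm:exact}
Let $k\geq2$ and let $S\subseteq\N_0$ be a recursively enumerable set containing all positive integers that are not $k$-free. There are a finitely generated torsion-free 2-step nilpotent group $G$ and $C\in\N_0$ such that
\[\Spec(G)=C\cdot S\cup\{\infty\}.\]
The group $G$ contains some $G_\Gamma$ with finite index. A presentation of $G$ and the number $C$ can be computed from $k$ and a machine enumerating $S$.
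\end{theorem}
\begin{proof}
\textit{The graph.}
Take the system of Theorem \ref{thm:system} and write $p_0:=p$. Give its equations distinct odd exponents $\mu_e>k$, except that $\mu_{i_0}=2$. Let $\EE$ be the set of its equations other than $|f_{i_0}(1)|=2$ and $|p_0(1)|=2$, and put $r:=D^2\sum_{e\in\EE}n_e$.

Add right unknowns $p_1,\dots,p_r\in\PP_3(2)$ with $|\Res(f_{i_0},p_\nu)|=q$, and give the new equations further distinct odd exponents larger than $k$. We extend each solution $\mathbf f^{(n)}$ by $p_\nu=c_{q/2-1}+x$. Finally, join $f_{i_0}$ and $p_0$ by an edge with exponent $1$ and without a prescribed value.

Let $\Gamma$ be the graph of Section \ref{sec:graphs}. For every $\varphi\in\Aut(G_\Gamma)$ with finite Reidemeister number we have
\begin{equation}\label{eq:R}
R(\varphi)=C\cdot\frac{|p_0(-1)|}{q}\cdot\prod_e\Big(\frac{v_e}{b_e}\Big)^{\mu_e},\qquad C:=2^{2h-1}q\prod_eb_e^{\mu_e}.
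\end{equation}
Here $e$ runs over all equations with a prescribed value. Note that always $v_{i_0}=b_{i_0}=2$. Write $\varphi^{(n)}$ for the automorphism given by $\mathbf f^{(n)}$, so that $R(\varphi^{(n)})=Cn$.

\smallskip\noindent\textit{A finite quotient of $U$.}
Put $U_\EE:=\bigoplus_{e\in\EE}U_e$. By Proposition \ref{prop:formula}(i), the subgroup $(1-\varphi^{(n)}_2)U_\EE$ contains $(q/2)U_\EE$. The maps $\varphi^{(n)}_2$ are all congruent modulo $q/2$, so this subgroup does not depend on $n\in S$. Its quotient is generated by $r$ elements. Hence the subgroup is the common kernel of homomorphisms $\pi_1,\dots,\pi_r:U_\EE\to\Z/q$.

For $z\in\Z/\ell$, let $y_z$ be the generator of $V_{(i_0,z)}$ and let $t_z$ be the generator at the adjacent node of $Y_{h-1}$. For $0\leq\nu\leq r$, let $V_{\nu,z}$ be the summand at position $z$ that belongs to the unknown $p_\nu$. Define the surjection $\chi:V_{\nu,z}\to\Z/q$ by $\chi(u):=u(-1)$. Let $Q$ be the free $\Z/q$-module on the symbols $\langle\nu\rangle$ and $\langle\nu,z\rangle$. For $u\in V_{\nu,z}$ and $w\in U_\EE$ put
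\begin{align*}
\Pi[y_z,t_z]&:=\sum_{\nu=0}^r\langle\nu,z\rangle,&\Pi[u,t_z]&:=\chi(u)\langle\nu,z\rangle,\\
\Pi[u,y_z]&:=\chi(u)\langle\nu\rangle,&\Pi(w)&:=\sum_{\nu=1}^r\pi_\nu(w)\langle\nu\rangle.
\end{align*}
These formulas concern different summands of $U$. We let $\Pi$ be zero on the other summands and obtain a surjection $\Pi:U\to Q$. Call $\varphi\in\Aut(G_\Gamma)$ \textit{admissible} if $\varphi_2$ preserves $\ker\Pi$. Equivalently, $\Pi\varphi_2=\theta\Pi$ for some $\theta\in\Aut(Q)$.

\smallskip\noindent\textit{Each $\varphi^{(n)}$ is admissible.}
It sends $y_z$ to $\varepsilon_zy_{z+1}$ and $t_z$ to $\eta_zt_{z+1}$ for signs $\varepsilon_z,\eta_z$, where $\varepsilon_z=-1$ exactly when $z=-1$. Since $q\mid p_\nu(-1)$, we have $\chi\varphi_1^{(n)}=\varepsilon_z\chi$ on $V_{\nu,z}$. Also $\pi_\nu\varphi^{(n)}_2=\pi_\nu$. So we can take $\theta\langle\nu\rangle=\langle\nu\rangle$ and $\theta\langle\nu,z\rangle=\varepsilon_z\eta_z\langle\nu,z+1\rangle$.

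\smallskip\noindent\textit{If $\varphi$ is admissible and $R(\varphi)<\infty$, then all fractions in \eqref{eq:R} are integers.}
Fix $z$. By Lemmas \ref{lem:blocks} and \ref{lem:Delta} we have $\varphi_1y_z=\varepsilon y_{z'}$ and $\varphi_1t_z=\eta t_{z'}$ for some $z'$ and signs $\varepsilon,\eta$. The second formula for $\Pi$ shows that $\theta\langle\nu,z\rangle$ is a multiple of a symbol $\langle\nu,z''\rangle$ with the same $\nu$. The first formula gives $\sum_\nu\theta\langle\nu,z\rangle=\varepsilon\eta\sum_\nu\langle\nu,z'\rangle$. Hence $\theta\langle\nu,z\rangle=\varepsilon\eta\langle\nu,z'\rangle$ for each $\nu$. By the second formula again,
\begin{equation}\label{eq:chi}
\varphi_1(V_{\nu,z})=V_{\nu,z'}\qquad\text{and}\qquad\chi\varphi_1=\varepsilon\chi\quad\text{on }V_{\nu,z}.
\end{equation}
The product of the signs $\varepsilon$ along the cycle is $-1$, so $\chi\circ(1+\varphi_1^\ell)=0$ on $V_{\nu,z}$. Therefore $q\mid p_\nu(-1)$ for $0\leq\nu\leq r$. As $q$ is even, also $2\mid p_\nu(1)$.

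By \eqref{eq:chi} and the third formula, $\theta\langle\nu\rangle=\varepsilon^2\langle\nu\rangle=\langle\nu\rangle$. The fourth formula now gives $\pi_\nu\varphi_2=\pi_\nu$ for all $\nu\geq1$. Thus $(1-\varphi_2)U_e\subseteq(1-\varphi_2^{(n)})U_e$ for $e\in\EE$. Comparing indices by Proposition \ref{prop:formula}(i), we get $b_e^{n_e}\mid v_e^{n_e}$, and so $b_e\mid v_e$.

\smallskip\noindent\textit{The finite Reidemeister numbers of the admissible automorphisms form the set $C\cdot S$.}
The $\varphi^{(n)}$ realise all of $C\cdot S$. Conversely, let $\varphi$ be admissible with $R(\varphi)<\infty$. We have just seen that $R(\varphi)=Cn$ with $n\in\N_0$. If $n$ is not $k$-free, then $n\in S$ by assumption. If $n$ is $k$-free, then \eqref{eq:R} forces $v_e=b_e$ for all $e$ and $|p_0(-1)|=qn$. So $n\in S$ by Theorem \ref{thm:system}(ii).

\smallskip\noindent\textit{The group.}
The lattice $U^+:=\frac1q\ker\Pi\subseteq U\otimes\Q$ contains $U$ with finite index. Let $G$ be the central product of $G_\Gamma$ and $U^+$ over $U$. Its center is $U^+$, its commutator subgroup is $U$, and $G/U^+=V$. In particular $G$ is torsion-free.

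Every admissible automorphism of $G_\Gamma$ extends to $G$. Conversely, an automorphism of $G$ induces automorphisms of $V$ and $U^+$ that are compatible with the commutator map. These come from an automorphism of $G_\Gamma$, which is admissible because it preserves $U^+$. By \eqref{eq:product}, corresponding automorphisms have the same Reidemeister number. The identity contributes $\infty$, so $\Spec(G)=C\cdot S\cup\{\infty\}$.

All steps are effective. The compactness argument of Lemma \ref{lem:pencil} only enters in the finitely many fixed systems of Theorem \ref{thm:system}. One solution $\mathbf f^{(n)}$, which suffices to compute the $\pi_\nu$, can be found by searching for a solution of \eqref{eq:dioph}.
\end{proof}

\section{Examples and applications}

\begin{example}
Let $S_0$ be the set of non-squarefree positive integers, and let $P$ be any recursively enumerable set of primes, such as the twin primes or the Mersenne primes. By Theorem \ref{thm:exact} there are a finitely generated torsion-free 2-step nilpotent group and a constant $C$ such that the spectrum of the group is $C\cdot(S_0\cup P)\cup\{\infty\}$.
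\end{example}

Even coarse information about the spectrum cannot be computed.

\begin{corollary}
Consider finitely generated torsion-free 2-step nilpotent groups, given by finite presentations, whose spectrum is not $\{\infty\}$.
\begin{enumerate}
\item[(i)] No algorithm computes the least element of the Reidemeister spectrum of such a group.
\item[(ii)] No algorithm decides whether two such groups have the same Reidemeister spectrum.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a Turing machine, we apply Theorem \ref{thm:exact} with $k=2$. For (i), let $S$ be $\N_0$ if the machine halts and $S_0$ otherwise. The least Reidemeister number of $G$ is $C$ in the first case and $4C$ in the second.

For (ii), let $S$ be $\N_0$ if the machine halts and $S_0\cup\{1\}$ otherwise. In $G\times\Z^2$, the subgroup $U^+\times\Z^2$ is the center and $U^+$ is the isolator of the commutator subgroup. As above, the maps that an automorphism induces on $V$ and $U^+$ come from an automorphism of $G$. Since $\Spec(\Z^2)=\N_0\cup\{\infty\}$ by \cite{Ro}, formula \eqref{eq:product} gives
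\[\Spec(G\times\Z^2)=\Spec(G)\cdot\Spec(\Z^2)=C\cdot\N_0\cup\{\infty\}.\]
This equals $\Spec(G)$ if and only if the machine halts.
\end{proof}

Every finitely generated torsion-free nilpotent group is the fundamental group of a nilmanifold, and each of its automorphisms is induced by a diffeomorphism (see \cite[Section 2]{DTV}). So \eqref{eq:MF} translates our two theorems as follows.

\begin{corollary}
For a nilmanifold $X$ put $\mathcal F(X):=\{\MF(f)\mid f\text{ is a homeomorphism of }X\}$.
\begin{enumerate}
\item[(i)] There is a 2-step nilmanifold $X$, associated to a graph, for which $\mathcal F(X)$ is not recursive.
\item[(ii)] For every set $S$ as in Theorem \ref{thm:exact} there are a 2-step nilmanifold $X$ and $C\in\N_0$ with $\mathcal F(X)=\{0\}\cup C\cdot S$.
\end{enumerate}
The same holds for diffeomorphisms and for self-homotopy equivalences.
\end{corollary}

\begin{remark}
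Nilpotency class $2$ is the smallest possible in these results, because the spectrum of $\Z^n$ is $\{2,\infty\}$ for $n=1$ and $\N_0\cup\{\infty\}$ for $n\geq2$. Our graphs and the constant $C$ are very large. The method needs resultants other than $\pm1$, so it does not give $C=1$. In particular, we do not know whether one can decide if $1\in\Spec(G_\Gamma)$, or if $\Spec(G_\Gamma)=\N_0\cup\{\infty\}$.
\end{remark}

\end{document}
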